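\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[textwidth=15cm,textheight=24cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Hi}{\mathcal H}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[The Hilbert matrix on weighted Bergman spaces]{On the range of validity of the norm formula for the Hilbert matrix operator on weighted Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karapetrovi\'c conjectured that the norm of the Hilbert matrix operator on the weighted Bergman space $A^p_\alpha$ is $\frac{\pi}{\sin \pi a}$, where $a=\frac{2+\alpha}{p}$. Counterexamples with $p>10^6$ were recently found by Wulan, Zhou and Zhu. We prove the formula for all $p>2+\alpha$ when $-1<\alpha\le 1000$. We also prove it for all $\alpha>-1$ when $a\le a_*\approx0.7125$, and show that the constant $a_*$ is optimal. For $a>a_*$ we find an explicit function $T$ such that the formula is true for $p\le T(a)/6$ and false for $p\ge 6T(a)$. The threshold $T(a)$ is asymptotically exact as $a\to1$.
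\end{abstract}

\maketitle

\section{Introduction}

The Hilbert matrix $\left(\frac1{n+k+1}\right)_{n,k\ge0}$ acts on Taylor coefficients and thereby induces an operator $\Hi$ on spaces of analytic functions on the unit disk $\D$. Its study on the Hardy spaces was begun by Diamantopoulos and Siskakis \cite{DS}, and on the Bergman spaces $A^p$ by Diamantopoulos \cite{Di}. The norm on $A^p$ equals $\pi/\sin\frac{2\pi}p$. This is due to Dostani\'c, Jevti\'c and Vukoti\'c \cite{DJV} for $p\ge4$ and to Bo\v zin and Karapetrovi\'c \cite{BK} for $2<p<4$.

On the weighted Bergman space $A^p_\alpha$, $\alpha>-1$, the operator is bounded exactly when $p>2+\alpha$, see \cite{JK}. Karapetrovi\'c \cite{K18} conjectured that in this case
\begin{equation}\label{conj}
\|\Hi\|_{A^p_\alpha\to A^p_\alpha}=\frac{\pi}{\sin\pi a},\qquad a=\frac{2+\alpha}{p}.
\end{equation}
He proved the lower bound in general, and the equality for $\alpha\ge0$ and $p\ge2(2+\alpha)$. Lindstr\"om, Miihkinen and Wikman \cite{LMW21} obtained \eqref{conj} for $\alpha\ge0$ and $p\ge 2+\alpha+\sqrt{\alpha^2+\frac72\alpha+3}$, and under an integral condition for the remaining $p>2+2\alpha$. The range was enlarged by Karapetrovi\'c \cite{K21}, Dmitrovi\'c and Karapetrovi\'c \cite{DK}, Dai \cite{Dai24}, and most recently by Bao, Tian and Wulan \cite{BTW}, whose range is asymptotic to $a\le\frac23$ for large $p$. Dai also settled the cases $0<\alpha\le\frac1{47}$ and $\alpha=1$, as well as $-1<\alpha<0$ with $p\ge2(2+\alpha)$. Wulan, Zhou and Zhu \cite{WZZ} proved \eqref{conj} for $p=2,4,6,8,10$, and for $p=2m$ when $a\le\frac m{2m-1}$. They also discovered that \eqref{conj} is false for $a=0.800001$ and $p\ge1100000$.

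It is therefore natural to ask where the formula is true. The function
\[
\kappa(a)=(2a-1)\int_0^1(1-x^2)^{-a}\,dx
\]
increases from $0$ to $\infty$ on $(\frac12,1)$. Let $a_*\approx0.7125$ be the solution of $\kappa(a_*)=1$, and define
\[
T(a)=\frac{2}{1-a}\,\log\frac1{1-a}\cdot\left(\frac{(2a-1)\pi}{(\kappa(a)-1)\sin\pi a}\right)^{\frac1{1-a}},\qquad a_*<a<1.
\]
Our main result is the following.

\begin{thm}\label{main}
Let $\alpha>-1$, $p>2+\alpha$ and $a=\frac{2+\alpha}p$.
\begin{enumerate}
\item[(a)] If $a\le a_*$, or if $a>a_*$ and $p\le\frac16T(a)$, then $\|\Hi\|_{A^p_\alpha\to A^p_\alpha}=\frac\pi{\sin\pi a}$.
\item[(b)] If $a>a_*$ and $p\ge6T(a)$, then $\|\Hi\|_{A^p_\alpha\to A^p_\alpha}>\frac\pi{\sin\pi a}$.
\item[(c)] Given $\varepsilon>0$, the constants $\frac16$ and $6$ can be replaced by $1-\varepsilon$ and $1+\varepsilon$ for all $a$ sufficiently close to $1$.
\end{enumerate}
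\end{thm}

\begin{cor}\label{cor}\
\begin{enumerate}
\item[(a)] If $-1<\alpha\le1000$, then \eqref{conj} holds for every $p>2+\alpha$.
\item[(b)] For fixed $a\in(0,1)$, formula \eqref{conj} holds for all $p>1/a$ and $\alpha=ap-2$ if and only if $a\le a_*$.
\item[(c)] For all $\alpha>-1$ and $p>2+\alpha$ we have $\|\Hi\|_{A^p_\alpha\to A^p_\alpha}<1.001\,\frac\pi{\sin\pi a}$.
\end{enumerate}
\end{cor}

In particular, the conjecture is true for all negative weights, and the integral condition of \cite{LMW21} is not needed. The theorem does not decide \eqref{conj} throughout the window $\frac16T(a)<p<6T(a)$. Nor do we prove that there is only one transition in this window, or find the exact norm when \eqref{conj} fails.

The proof takes place in the right half-plane, where the path of integration defining $\Hi$ is deformed in two ways. The first path, combined with an inequality for subharmonic functions on sectors, handles $p\ge2+2\alpha$. The second path corresponds to the weighted composition operators of \cite{DS}. It leads to a positive operator on a half-line, to which a Schur test is applied. The outcome depends on one auxiliary function, which comes from the action of $\Hi$ on $(1-z^2)^{-a}$. This is the function that governs the norm on the Korenblum spaces, see \cite{LMW19,Dai22}, and the idea of using it against \eqref{conj} is due to \cite{WZZ}. Averaging $p$-th powers against the Beta density goes back to \cite{BK}. Schur tests together with a one-sign-change argument were used for even $p$ in \cite{WZZ}.

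Section 2 fixes the notation and describes the half-plane model. Section 3 contains the lemmas. In Section 4 they are turned into norm estimates, the main result is proved, and the case $a=\frac45$ is worked out as an example.

\section{Preliminaries}

The space $A^p_\alpha$ consists of the analytic functions $f$ on $\D$ with
\[
\|f\|^p_{A^p_\alpha}=\frac{\alpha+1}{\pi}\int_\D|f(z)|^p(1-|z|^2)^\alpha\,dA(z)<\infty,
\]
where $dA$ is the area measure. We always assume that $\alpha>-1$ and $p>2+\alpha$, and write
\[
a=\frac{2+\alpha}p,\qquad b=2a-1,\qquad\delta=1-a,\qquad B=\frac\pi{\sin\pi a}.
\]
Note that $ap>1$, and that $p\ge2+2\alpha$ is equivalent to $bp\le2$. The operator
\[
\Hi f(z)=\int_0^1\frac{f(x)}{1-xz}\,dx
\]
is bounded on $A^p_\alpha$ by \cite{JK}, and its norm satisfies $\|\Hi\|\ge B$ by \cite[Theorem 1.1]{K18}.

Let $\Pi=\{\re w>0\}$ and associate with $f$ the function $G(w)=(1+w)^{-2a}f\left(\frac{w-1}{w+1}\right)$. A change of variables shows that $\|f\|_{A^p_\alpha}$ is a constant multiple of
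\[
\|G\|=\left(\int_\Pi|G(w)|^p(\re w)^\alpha\,dA(w)\right)^{1/p},
\]
and that $\Hi f$ corresponds to
\begin{equation}\label{K}
\K G(w)=(1+w)^{-b}\int_1^\infty\frac{(1+v)^bG(v)}{v+w}\,dv .
\end{equation}
The dilations $G\mapsto s^aG(s\,\cdot)$, $s>0$, preserve $\|G\|$. We call $G$ \emph{regular} if $f$ is a polynomial. Regular functions are dense, continuous on $\overline\Pi$, and $O(|w|^{-2a})$ at infinity.

Throughout, $\E$ denotes the expectation with respect to a random variable $s>0$ with density $\frac{s^{a-1}}{B(1+s)}$, and $t=\frac s{1+s}$. Thus $t$ has density $t^{a-1}(1-t)^{-a}/B$ on $(0,1)$. For regular $G$ the integrand in \eqref{K} is $O(|v|^{-2})$, so we may integrate along either of the rays $v=1+sw$ and $v=1+s(w+1)$. This gives
\begin{align}
\K G(w)&=B\,\E\left[s^a\left(\frac{sw+2}{sw+s}\right)^b\frac{sw}{sw+t}\,G(1+sw)\right],\label{path1}\\
\K G(w)&=B\,\E\left[s^a\left(1+\frac2{s(w+1)}\right)^bG(1+s+sw)\right].\label{path2}
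\end{align}

Put $Z_\alpha=\int_{-\pi/2}^{\pi/2}\cos^\alpha\theta\,d\theta$. We will need the Fej\'er--Riesz type inequality
\begin{equation}\label{FR}
\|G\|^p\ge Z_\alpha\int_0^\infty|X^aG(X)|^p\,\frac{dX}X .
\end{equation}
For regular $G$, the function $|e^{a\zeta}G(e^\zeta)|^p$ is subharmonic on the strip $|\operatorname{Im}\zeta|<\frac\pi2$ and decays exponentially. Its integral $M(\theta)$ over the line $\operatorname{Im}\zeta=\theta$ is therefore convex in $\theta$, and $\|G\|^p=\int M(\theta)\cos^\alpha\theta\,d\theta\ge Z_\alpha M(0)$. The general case follows by density and Fatou's lemma.

Finally, we record two classical integrals. For $0<\beta<1$, $z\notin(-\infty,-1]$ and $V>1$,
\begin{equation}\label{euler}
\frac{\sin\pi\beta}\pi\int_0^1\frac{x^{\beta-1}(1-x)^{-\beta}}{1+zx}\,dx=(1+z)^{-\beta},\qquad
\int_0^\infty\frac{X^\delta\,dX}{(X+1)(X+V)}=B\,\frac{V^\delta-1}{V-1}.
\end{equation}

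\section{Auxiliary results}

The first three lemmas are used for $p\ge2+2\alpha$.

\begin{lem}\label{shift}
If $G$ is regular and $x>0$, then
\[
\int_\Pi|G(x+v)|^p\left|1+\frac xv\right|^{\alpha+1}(\re v)^\alpha\,dA(v)\le\|G\|^p .
\]
In particular, $\|G(x+\cdot)\|\le\|G\|$.
\end{lem}

\begin{proof}
The function $h(w)=|G(w)|^p|w|^{\alpha+1}$ is subharmonic on $\Pi$, continuous on $\overline\Pi$ and $O(|w|^{-2})$ at infinity. Fix $0<\theta<\frac\pi2$, let $S=\{|\arg w|<\theta\}$ and put
\[
m(x)=\int_0^\infty\big(h(x+\rho e^{i\theta})+h(x+\rho e^{-i\theta})\big)\,d\rho .
\]
Suppose first that $h$ is smooth with $\nabla h=O(|w|^{-2})$. On both sides of the sector $x+S$ we have $\partial_x=\cos\theta\,\partial_\rho-\sin\theta\,\partial_n$, where $n$ is the outer normal. By Green's formula,
\[
m'(x)=-2h(x)\cos\theta-\sin\theta\int_{x+S}\Delta h\,dA\le0 .
\]
In general, we apply this to convolutions of $h$ with smooth bumps of shrinking support and pass to the limit by dominated convergence. Hence $m(x)\le m(0)$. Integrating against $\cos^\alpha\theta\,d\theta$ gives the claim.
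\end{proof}

In the rest of this section we assume that $\frac12<a<1$.

\begin{lem}\label{dom}
Let $\mu=\frac a{1+a}$, $\tau=s^\mu t^{1-\mu}$ and $c=(\cos\frac{\pi a}2)^{-2/a}$. Then $c\ge4$, and for $u>0$
\[
\E\frac1{1+ut^2}\le(1+u)^{-a/2},\qquad\E\frac1{1+u\tau^2}\le(1+cu)^{-a/2}.
\]
\end{lem}

\begin{proof}
The function $-\log\cos\frac{\pi a}2$ is convex and vanishes at $0$. Thus $c$ increases with $a$, and $c=4$ for $a=\frac12$. By \eqref{euler}, the first expectation equals $\re(1+i\sqrt u)^{-a}$, which gives the first inequality.

Since $\tau=t(1-t)^{-\mu}$ and $\delta+\mu a=1-\mu$, the density of $\tau$ is
\[
\frac{\tau^{a-1}}B\cdot\frac{(1-t)^{1-\mu}}{1-(1-\mu)t}\le\frac{\tau^{a-1}}B .
\]
Let $\tau_0>0$ be a random variable such that $\tau_0^2/c$ has the Beta density in \eqref{euler} with $\beta=a/2$. As $2c^{-a/2}\sin\frac{\pi a}2=\sin\pi a$, the density of $\tau_0$ is $B^{-1}x^{a-1}(1-x^2/c)^{-a/2}$ on $(0,\sqrt c)$. On this interval it exceeds the density of $\tau$, so $\tau$ is stochastically larger than $\tau_0$. Consequently $\E(1+u\tau^2)^{-1}\le\E(1+u\tau_0^2)^{-1}=(1+cu)^{-a/2}$.
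\end{proof}

\begin{lem}\label{Psi}
If $\frac1a\le p\le\frac2b$, then
\[
\Psi(v):=\left|\frac v{1+v}\right|^{ap-1}\E\left[\left|\frac{v+2}{v+s}\right|^{bp}\left|\frac v{v+t}\right|^p\right]\le1,\qquad v\in\Pi .
\]
\end{lem}

\begin{proof}
The function $\Psi$ is subharmonic on $\Pi$ and continuous on $\overline\Pi\setminus\{0\}$. We have $|v+s|^2\ge|v+t|^2\ge|v|^2+t^2$ and $bp+p\ge2$. Hence $\Psi$ is bounded at infinity, and Lemma \ref{dom} gives $\Psi(v)=O(|v|^{\delta(p-1)})$ as $v\to0$. By the maximum principle it suffices to consider $v=\pm iu^{-1/2}$, $u>0$. With $\lambda=bp/2$ we then have
\[
\Psi=(1+4u)^\lambda(1+u)^{-(ap-1)/2}\,\E\left[(1+us^2)^{-\lambda}(1+ut^2)^{-p/2}\right].
\]
For fixed $a$ and $u$ this is log-convex in $p$, so only $p=1/a$ and $p=2/b$ need to be checked.

In both cases we will obtain a bound of the form
\begin{equation}\label{form}
\Psi\le(1+4u)^\lambda(1+Nu)^{-k}(1+u)^{-l},\qquad N\ge4,\quad k,l\ge0,\quad k+l\ge\lambda .
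\end{equation}
With $x=\frac u{1+u}$, the right-hand side equals $(1+3x)^\lambda(1+(N-1)x)^{-k}(1-x)^{k+l-\lambda}$. On $[0,1]$ we have $(1+3x)^{\log_4N}\le1+(N-1)x$ by convexity, and $1-x\le(1+3x)^{-1/3}$. Thus \eqref{form} implies $\Psi\le1$ provided that
\begin{equation}\label{suff}
k\log_4N+\tfrac13(k+l-\lambda)\ge\lambda .
\end{equation}
Put $\Sigma=a\log_4c=-\log_2\cos\frac{\pi a}2$. This is a convex increasing function of $b$, with value $1$ and slope $\frac{\pi\sqrt3}{4\log2}=1.962\ldots$ at $b=\frac13$. Therefore $\Sigma\ge0.34+1.95b$.

\emph{The case $p=1/a$.} Here $\lambda=\frac b{2a}$ and $\frac p2=1-\lambda$. The number $n=\lambda/\mu=\frac{2a^2+a-1}{2a^2}$ lies in $(0,1)$. Since $(1+us^2)^\mu(1+ut^2)^{1-\mu}\ge1+u\tau^2$, the expression under $\E$ is at most $(1+u\tau^2)^{-n}(1+ut^2)^{n-1}$. H\"older's inequality and Lemma \ref{dom} give \eqref{form} with $N=c$, $k=\frac{an}2$ and $l=\frac{a(1-n)}2$. Now $k+l-\lambda=\frac{\delta^2}{2a}$, and \eqref{suff} reads
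\[
\frac{1+a}{2a}\,\Sigma+\frac{\delta^2}{3b}\ge1 .
\]
For $a\ge\frac23$ this holds because $\Sigma\ge1$. For $a\le\frac23$ the left-hand side is at least
\[
\tfrac54(0.34+1.95b)+\frac1{27b}\ge0.425+2\sqrt{0.09}>1 .
\]

\emph{The case $p=2/b$.} Here $\lambda=1$. Since $st\ge\tau^2$,
\[
(1+us^2)(1+ut^2)^{1/b}\ge1+u\left(s^2+\frac{t^2}b\right)\ge1+\frac{2u}{\sqrt b}\,\tau^2 .
\]
Lemma \ref{dom} gives \eqref{form} with $N=2c/\sqrt b$, $k=\frac a2$ and $l=\frac1{2b}$. Now $k+l-1=\frac{(1-b)(2-b)}{4b}$, and \eqref{suff} reads
\[
\left(\frac a2+\frac a4\log_2\frac1b\right)+\left(\Sigma+\frac1{3b}-\frac12+\frac b6\right)\ge2 .
\]
The first bracket is at least $\frac12$, because $\log_2\frac1b\ge\log\frac1b\ge2\frac{1-b}{1+b}=\frac{2\delta}a$. The second is at least $2.1b+\frac1{3b}-0.16\ge2\sqrt{0.7}-0.16>\frac32$.
\end{proof}

We now turn to the tools for $p<2+2\alpha$. For $X,V>0$ define
\[
\nu(X,V)=\frac{X^\delta V^a}{B(X+V)},\qquad\chi(X,V)=\left(\frac{1+1/V}{1+1/X}\right)^b,\qquad\gamma(X)=\int_1^\infty\nu\chi\,\frac{dV}V .
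\]
For fixed $X$, the measure $\nu\,dV/V$ on $(0,\infty)$ is the distribution of $Xs$. Formula \eqref{K} can be written as
\begin{equation}\label{real}
X^a\K G(X)=B\int_1^\infty\nu\chi\,V^aG(V)\,\frac{dV}V .
\end{equation}
The next lemma provides the weight for the Schur test.

\begin{lem}\label{schur}
Let $\sigma=\frac b{2-b}$ and $\psi(V)=\left(\frac{V+1}{V-1}\right)^2(1-V^{-\delta})$. Then
\[
\int_1^\infty\nu(X,V)\,\psi(V)^\sigma\,\frac{dV}V\le1,\qquad X>0 .
\]
\end{lem}

\begin{proof}
Write $V=e^{2x}$. Then $\psi(V)\le1$ is equivalent to $\log\cosh x\ge\delta x$. This holds at $x_1=\artanh2\delta$, since
\[
2\log\cosh x_1=\sum_{k\ge1}\frac{(2\delta)^{2k}}k\ge\sum_{k\ge1}\frac{(2\delta)^{2k}}{2k-1}=2\delta x_1,
\]
and by convexity it holds for all $x\ge x_1$. Thus $\psi\le1$ for $V\ge V_1:=1+4\delta/b$. Moreover,
\[
(V^a-1)\psi(V)=4e^{bx}\,\frac{\sinh ax}{\tanh x}\cdot\frac{\sinh\delta x}{\tanh x}
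\]
is increasing. Put $u=V^a-1$ and $u_1=V_1^a-1\le4\delta/b$. It follows that $\psi\le u_1/u$ on $(1,V_1]$, and so
\[
a\int_1^\infty(\psi^\sigma-1)_+V^{a-1}\,dV\le\int_0^{u_1}\left(\Big(\frac{u_1}u\Big)^\sigma-1\right)du=\frac{u_1\sigma}{1-\sigma}=\frac{u_1b}{4\delta}\le1 .
\]
Hence
\[
\int_1^\infty\frac{(\psi^\sigma-1)V^{a-1}}{X+V}\,dV\le\frac1{a(X+1)}\le\int_0^1\frac{V^{a-1}}{X+V}\,dV .
\]
This proves the claim, because $\int_0^\infty\nu\,dV/V=1$.
\end{proof}

The constant $a_*$ enters through the shape of $\gamma$. We write $\kappa=\kappa(a)$.

\begin{lem}\label{shape}
We have $\gamma(0+)=0$ and $\gamma(\infty)=1$. If $a\le a_*$, then $\gamma$ is increasing. If $a>a_*$, then $\gamma$ first increases and then decreases, so that $\gamma-1$ changes sign exactly once. For $X>1$,
\begin{equation}\label{U}
\gamma(X)=\left(\frac{X-1}{X+1}\right)^b(1+U),\qquad
U=\frac{2\cdot4^{-\delta}}B\int_X^\infty\left(\kappa-1+\frac2{Y+1}\right)\frac{dY}{Y^\delta(Y-1)^{2a}} .
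\end{equation}
\end{lem}

\begin{proof}
The limit at infinity follows from dominated convergence after substituting $V=Xs$. With $r=\frac{X-1}{X+1}$, the substitution $x=\frac{V-1}{V+1}$ gives
\[
B\gamma(X)=g(r):=(1-r^2)^a\int_0^1\frac{(1-x^2)^{-a}}{1-xr}\,dx .
\]
Clearly $g(-1)=0$ and $g$ increases on $(-1,0]$. The moments $I_n=\int_0^1x^n(1-x^2)^{-a}dx$ satisfy $bI_0=\kappa$, $(1-b)I_1=1$ and $(n-b)I_n=(n-1)I_{n-2}$ for $n\ge2$. Therefore $I(r)=\sum I_nr^n$ solves $r(1-r^2)I'-(b+r^2)I=r-\kappa$. For $g=(1-r^2)^aI$ this becomes
\begin{equation}\label{ode}
rg'=bg-h,\qquad h(r)=(\kappa-r)(1-r^2)^{-\delta}.
\end{equation}
At a critical point of $g$ in $(0,1)$ we thus have $rg''=-h'$. The sign of $h'$ is that of the increasing function $br^2+2\delta\kappa r-1$, which is negative at $0$ and equals $2\delta(\kappa-1)$ at $1$.

As long as $h'<0$, every critical point is a strict local minimum. Since $g'(0)=I_1>0$, there is no such point. This settles the case $\kappa\le1$. If $\kappa>1$, then on the remaining interval, where $h'>0$, every critical point is a strict local maximum, so there is at most one. Also $g'<0$ near $1$, since $h(r)\to\infty$. This proves the assertions on monotonicity.

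Finally, \eqref{ode} and $g(1-)=B$ give $g(r)=r^b\big(B+\int_r^1x^{-2a}h(x)\,dx\big)$. The substitution $x=\frac{Y-1}{Y+1}$ yields \eqref{U}.
\end{proof}

For $a>a_*$ we introduce the quantities
\[
R=4\left(\frac{bB}{\kappa-1}\right)^{1/\delta},\qquad P=\frac{aR}{2b\delta},\qquad L=\log\frac1\delta,\qquad\eta=\frac{0.53}{\delta R^a},\qquad z=\frac{2\delta B}{R^\delta}.
\]
Then
\begin{equation}\label{TP}
T(a)=\frac{RL}{2\delta}=\frac{bL}a\,P .
\end{equation}

\begin{lem}\label{num}
Let $a>a_*$. Then $\delta<0.29$ and
\begin{enumerate}
\item[(a)] $R>800$, $\eta<0.0135$, and $\eta\to0$ as $a\to1$;
\item[(b)] $20^{-\delta}-z/2>0.3$;
\item[(c)] $aT(a)>6060$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $z=2\delta4^{-\delta}(\kappa-1)/b$, and this expression makes sense for all $a\in(\frac12,1)$. By the duplication formula for the Gamma function,
\begin{equation}\label{z}
z=\frac{\Gamma(1+\delta)^2}{\Gamma(1+2\delta)}-\frac{2\delta4^{-\delta}}{1-2\delta}.
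\end{equation}
For $\delta\le0.29$ we have $\sum_{n\ge1}(n+\delta)^{-2}>1.1$, and hence
\[
\frac{\Gamma(1+\delta)^2}{\Gamma(1+2\delta)}=\prod_{n\ge1}\left(1-\frac{\delta^2}{(n+\delta)^2}\right)\le\frac1{1+1.1\delta^2}\le1-\delta^2 .
\]
At $\delta=0.29$ this gives $z<0.916-0.923<0$. Thus $\kappa(0.71)<1$ and $a_*>0.71$. The Taylor coefficients $2^n\sum_{k\le n}(-\log2)^k/k!$ of $4^{-\delta}/(1-2\delta)$ are positive, and the first four are $1$, $0.61\ldots$, $2.18\ldots$, $3.93\ldots$. Therefore
\[
z\le z_1(\delta):=1-2\delta-2.2\delta^2-4.3\delta^3-7.8\delta^4 .
\]
The convex function $20^{-\delta}-z_1(\delta)/2$ has value $0.315\ldots$ and derivative $-0.051\ldots$ at $\delta=0.18$. This gives (b).

Next, $\delta\log R=\log(\delta B)+\log\frac2z$, where $\log(\delta B)\ge\pi^2\delta^2/6$ and $\log\frac2z\ge\log5+1-2.5z$. It follows that
\[
\log R\ge\Xi_0(\delta):=\frac{0.109}\delta+5+7.14\delta+10.75\delta^2+19.5\delta^3 .
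\]
Hence $\log R\ge5+2\sqrt{0.109\cdot7.14}>\log800$ and $a\log R\ge0.109/\delta+4.891$. Consequently
\[
\eta\le0.53\,e^{-4.891}\,\frac{e^{-0.109/\delta}}{\delta}\le\frac{0.53\,e^{-4.891}}{0.109\,e}<0.0135,
\]
and (a) follows.

By \eqref{TP}, $\log(aT)\ge\Xi(\delta):=\Xi_0(\delta)+\log\frac{aL}{2\delta}$. The second derivative of the last term is $\delta^{-2}-a^{-2}+(L-1)(\delta L)^{-2}>0$, so $\Xi$ is convex on $(0,0.29]$. We have $\Xi(0.18)=8.7152\ldots$, $\Xi'(0.18)=-0.47\ldots$ and $\Xi'(0.19)=0.65\ldots$. Therefore $\Xi>8.71>\log6060$.
\end{proof}

The last lemma describes $\gamma$ near its maximum in terms of
\[
\phi(\xi)=\frac{\xi^{-a}-a\xi^{-1}}\delta,\qquad\xi>0 .
\]
This function is positive exactly for $\xi>a^{1/\delta}$, and its maximum is $\phi(1)=1$.

\begin{lem}\label{prof}
Let $a>a_*$ and $\Lambda=(1+4\eta\delta)^{1/\delta}$, so that $1<\Lambda\le e^{4\eta}<1.06$. Then
\begin{enumerate}
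\item[(a)] $P\log\gamma(X)\le-14.6$ for $X\le R/20$, and $\gamma(X)<1$ for $X\le R/4$;
\item[(b)] $P\log\gamma(R\xi)\le\Lambda\phi(\Lambda\xi)$ for $\xi\ge\frac14$;
\item[(c)] $P\log\gamma(R\xi)\ge\phi(\xi)-\eta$ and $\gamma(R\xi)>1$ for $\xi\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X=R\xi$ with $\xi\ge\frac1{20}$, so that $X\ge40$. Put $\omega=4^{-\delta}/(bB)$. In \eqref{U} we have
\[
U=2b\int_X^\infty\left(R^{-\delta}+\frac{2\omega}{Y+1}\right)\left(1-\frac1Y\right)^{-2a}\frac{dY}{Y^{1+a}},
\]
and by \eqref{z},
\[
R^{-\delta}+\omega=\frac1{2\delta B}\cdot\frac{\Gamma(1+\delta)^2}{\Gamma(1+2\delta)}\le\frac12 .
\]
For $Y\ge40$ we have $(1-1/Y)^{-2}\le1+2.1/Y$ and $\frac2{Y+1}(1+2.1/Y)\le2.1/Y$. The product of the two brackets in the integral thus lies between $R^{-\delta}$ and $R^{-\delta}+1.05/Y$. Hence
\[
U_0\le U\le U_0+\frac{2.1\,b}{1+a}X^{-1-a},\qquad U_0:=\frac{2b}{aR}\,\xi^{-a}.
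\]
Observe that $P(U_0-2b/X)=\phi(\xi)$. Since $\log\gamma(X)\le U-2b/X$, we obtain
\begin{equation}\label{up}
P\log\gamma(R\xi)\le\phi(\xi)+\eta\,\xi^{-1-a}.
\end{equation}

For $\xi<1$, the value $\phi(\xi)=\xi^{-1}\big(1-\frac{1-\xi^\delta}\delta\big)$ increases with $\delta$. Evaluating at $\delta=0.29$ gives $\phi(\frac1{20})<-20$ and $\phi(\frac14)<-0.56$. At these two points the last term in \eqref{up} is less than $5.4$ and $0.22$, respectively. Together with Lemma \ref{shape} this proves (a). For $\xi\ge\frac14$, the right-hand side of \eqref{up} is at most $\phi(\xi)+4\eta\xi^{-a}=\Lambda\phi(\Lambda\xi)$, which is (b).

For $\xi\ge1$ we use $\log(1+U)\ge U_0-U_0^2/2$ and $\log\frac{X-1}{X+1}\ge-2X^{-1}-X^{-3}$. As $R^{-\delta}\le\frac12$,
\[
\phi(\xi)-P\log\gamma(R\xi)\le\frac1{\delta R}+\frac1{2\delta R^2}\le\eta .
\]
In particular $\gamma(R)>1$, and Lemma \ref{shape} gives $\gamma>1$ on $[R,\infty)$.
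\end{proof}

\section{The norm of the Hilbert matrix operator on $A^p_\alpha$}

We prove two upper estimates and one lower estimate, and then combine them.

\begin{prop}\label{small}
If $p\ge2+2\alpha$, then $\|\Hi\|=B$.
\end{prop}

\begin{proof}
Let $G$ be regular. If $b\le0$, which is the case treated in \cite{K18,Dai24}, then the factor $\big(1+\frac2{s(w+1)}\big)^b$ in \eqref{path2} has modulus at most $1$. Minkowski's inequality and Lemma \ref{shift} give
\[
\|\K G\|\le B\,\E\|G(1+s+\cdot)\|\le B\|G\| .
\]

If $b>0$, then $\frac1a<p\le\frac2b$. Apply Jensen's inequality to \eqref{path1}, integrate over $\Pi$, and substitute $v=sw$ for each fixed $s$. Since $ap-1=\alpha+1$, we get
\[
\|\K G\|^p\le B^p\int_\Pi\Psi(v)\left|1+\frac1v\right|^{\alpha+1}|G(1+v)|^p(\re v)^\alpha\,dA(v).
\]
By Lemmas \ref{Psi} and \ref{shift}, this is at most $B^p\|G\|^p$. In both cases the reverse inequality $\|\Hi\|\ge B$ is known.
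\end{proof}

\begin{prop}\label{large}
Let $p<2+2\alpha$, so that $b>0$ and $q:=p-\frac2b>0$. Then $\|\Hi\|\le B\sup\gamma$. Moreover, if $a>a_*$ and
\[
D(q):=\int_0^\infty\big(\gamma(X)^q-1\big)\frac{X^\delta}{X+1}\,dX\le0,
\]
then $\|\Hi\|=B$.
\end{prop}

\begin{proof}
Let $G$ be regular and put
\[
F(X)=X^{a-1/p}\left(\int_{-\infty}^\infty|G(X+iY)|^p\,dY\right)^{1/p},
\]
so that $\|G\|^p=\int_0^\infty F^p\,dX/X$. Define $\widetilde F$ in the same way from $\K G$. In \eqref{path2} we use $\big|1+\frac2{s(w+1)}\big|\le1+\frac2{s(X+1)}$ for $w=X+iY$ and apply Minkowski's inequality in $Y$. After the substitution $V=1+s(X+1)$ we arrive at
\[
\widetilde F(X)\le B\int_1^\infty\nu\chi\left(\frac{1+1/X}{1-1/V}\right)^{1/p}F(V)\,\frac{dV}V .
\]
Let $\sigma$ and $\psi$ be as in Lemma \ref{schur}, and note that $q+\frac1\sigma+1=p$. Apart from $\nu$, the integrand equals
\[
\chi^{q/p}\cdot(\psi^\sigma)^{1/(\sigma p)}\cdot\left(\chi^{2/b}\,\frac{1+1/X}{1-1/V}\,\frac{F^p}\psi\right)^{1/p}.
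\]
H\"older's inequality with three factors and Lemma \ref{schur} now give
\[
\widetilde F(X)^p\le B^p\,\gamma(X)^q\,\frac X{X+1}\int_1^\infty\nu\,\frac{1-1/V}{1-V^{-\delta}}\,F(V)^p\,\frac{dV}V .
\]
By \eqref{euler}, the measure
\[
dm_V(X)=\frac{1-1/V}{1-V^{-\delta}}\,\frac{\nu(X,V)}{X+1}\,dX
\]
is a probability measure on $(0,\infty)$ for each $V>1$. Integrating against $dX/X$, we obtain
\[
\|\Hi\|^p\le B^p\sup_{V>1}\int_0^\infty\gamma^q\,dm_V .
\]
Since $\sup\gamma\ge1$ and $q<p$, the first assertion follows.

If $a>a_*$, let $X_1$ be the point where $\gamma-1$ changes from negative to positive. Then
\[
\int_0^\infty(\gamma^q-1)\frac{X^\delta\,dX}{(X+1)(X+V)}\le\frac{D(q)}{X_1+V}.
\]
Thus $D(q)\le0$ implies that $\int\gamma^q\,dm_V\le1$ for all $V>1$.
\end{proof}

\begin{prop}\label{lower}
Let $a>a_*$ and $y:=p/P\ge4$. Then
\[
\|\Hi\|^p\ge B^p\,\frac{\delta\,e^{(1-\eta)y-2}}{\sqrt y}.
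\]
\end{prop}

\begin{proof}
Since $P>R/(2\delta)>1300$, we have $\alpha>1000$. Let
\[
\Phi(u)=u(1+u)^{-1-\delta},\qquad G(w)=w^{-a}\Phi(w/R)^{1/p}.
\]
For $u>0$ and $|\theta|<\frac\pi2$ we have $|\Phi(ue^{i\theta})|\le\Phi(u)\cos^{-2}\theta$. Also $\int_0^\infty\Phi\,du/u=1/\delta$. Hence
\begin{equation}\label{normG}
\|G\|^p\le\frac{Z_{\alpha-2}}\delta=\frac\alpha{\alpha-1}\cdot\frac{Z_\alpha}\delta\le\frac{1.1\,Z_\alpha}\delta .
\end{equation}

Let $X=R\xi$ with $\xi\ge1$, and put $\ell(u)=-\log\Phi(u)=\log(1+1/u)+\delta\log(1+u)$. We apply Jensen's inequality to \eqref{real} with the probability measure $\gamma(X)^{-1}\nu\chi\,dV/V$ on $(1,\infty)$. Since $\ell\ge0$, $\gamma(X)>1$ and $\chi\le1+1/V$, this gives
\[
\big(X^a\K G(X)\big)^p\ge B^p\gamma(X)^p\exp\left(-\E\,\ell(\xi s)-\int_1^\infty\nu\,\ell(V/R)\,\frac{dV}{V^2}\right).
\]
The standard logarithmic moments of the Beta distribution are
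\[
\E\log\Big(1+\frac1s\Big)=\sum_{n\ge1}\frac\delta{n(n-\delta)}\le\frac{\pi^2\delta}{6a}<0.7,\qquad
\E\log(1+s)=\frac1\delta-\sum_{n\ge1}\frac\delta{n(n+\delta)} .
\]
Thus $\E\,\ell(\xi s)\le1.7+\delta\log\xi$. In the remaining integral we use $\nu\le\delta R^{-a}V^a$ and $\ell(V/R)\le\log2R+\delta\log2V$. It is therefore at most $R^{-a}(\log R+2)<0.1$.

Write $\xi=e^x$. We have $\frac d{dx}\phi(e^x)=-ae^{-ax}\frac{1-e^{-\delta x}}\delta\ge-x$, so $\phi(e^x)\ge1-x^2/2$ for $x\ge0$. By \eqref{FR} and Lemma \ref{prof}(c),
\[
\|\K G\|^p\ge Z_\alpha B^pe^{(1-\eta)y-2}\int_0^\infty e^{-yx^2/2-\delta x}\,dx .
\]
By Jensen's inequality, the last integral is at least $\sqrt{\pi/(2y)}\,e^{-\delta\sqrt{2/(\pi y)}}\ge1.1/\sqrt y$. Comparison with \eqref{normG} finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
We first prove (a) and the corresponding half of (c). By Proposition \ref{small} we may assume that $p<2+2\alpha$. If $a\le a_*$, then $\sup\gamma=1$ by Lemma \ref{shape}, and Proposition \ref{large} gives $\|\Hi\|=B$.

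Let $a>a_*$ and $p\le\theta T(a)$, where $\frac16\le\theta<1$. The function $D$ is convex and $D(0)=0$. By Proposition \ref{large} it therefore suffices to show that $D(q)\le0$ for $q=\theta T(a)$. By \eqref{TP} and $\delta<0.29$,
\[
y:=\frac qP=\frac{\theta bL}a>0.122 .
\]
On $(0,R/20)$, Lemma \ref{prof}(a) gives $\gamma^q\le e^{-14.6y}<0.2$. Moreover, by Lemma \ref{num}(b),
\[
\int_0^{R/20}\frac{X^\delta\,dX}{X+1}\ge\frac{(R/20)^\delta}\delta-B=\frac{R^\delta}\delta\left(20^{-\delta}-\frac z2\right)>0.3\,\frac{R^\delta}\delta .
\]
So this interval contributes less than $-0.24R^\delta/\delta$ to $D(q)$. The contribution of $(R/20,R/4)$ is negative. For $\xi\ge\frac14$, Lemma \ref{prof}(b) and $\phi\le1$ give
\[
\gamma(R\xi)^q-1\le(e^{\Lambda y}-1)\,\phi_+(\Lambda\xi).
\]
A direct computation shows that $\int_0^\infty\phi_+(\xi)\xi^{-a}\,d\xi=a^{-a/\delta}/b$. Since $b<a$, convexity gives $e^{\Lambda y}-1\le\frac ba(\delta^{-\theta\Lambda}-1)$. Using $X^\delta/(X+1)\le X^{-a}$ on $(R/4,\infty)$, we conclude that
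\begin{equation}\label{Dq}
D(q)\le\frac{R^\delta}\delta\left(a^{-1/\delta}\big(\delta^{1-\theta\Lambda}-\delta\big)-0.24\right).
\end{equation}
If $\theta=\frac16$, then $\theta\Lambda<0.18$. The functions $a^{-1/\delta}$ and $\delta^{0.82}-\delta$ increase for $\delta\in(0,0.29]$, and their product at $0.29$ is $0.235\ldots$. Hence $D(q)<0$, and (a) is proved. For any fixed $\theta<1$, the first term in the bracket of \eqref{Dq} tends to $0$ as $a\to1$, because $\Lambda\to1$. This proves the first half of (c).

Now let $p\ge\theta T(a)$ with $\theta>1$, and put $y=p/P\ge\theta bL/a$. By Proposition \ref{lower}, we have $\|\Hi\|>B$ as soon as $y\ge4$ and
\begin{equation}\label{fail}
(1-\eta)y-L-2-\tfrac12\log y>0 .
\end{equation}
If $\theta=6$, then $y>3.54L$ and $y>4.39$. The left-hand side of \eqref{fail} then exceeds $0.7y-2-\frac12\log y>0$, which proves (b). For any fixed $\theta>1$ and $a$ close to $1$, we have $(1-\eta)y-L\ge\frac12(1-\theta^{-1})y$, because $\eta\to0$ and $b/a\to1$. Since also $L\to\infty$, inequality \eqref{fail} holds for all $y\ge\theta bL/a$ once $a$ is close enough to $1$. This completes the proof of (c).
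\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
If $\alpha\le1000$ and $a>a_*$, then $ap\le1002<aT(a)/6$ by Lemma \ref{num}(c). Thus (a) follows from Theorem \ref{main}(a). Part (b) is immediate from the theorem. For (c) we may assume that $a>a_*$ and $p<2+2\alpha$. Proposition \ref{large} and Lemma \ref{prof} then give $\|\Hi\|\le Be^{\Lambda/P}\le Be^{1.06/1300}<1.001B$.
\end{proof}

We end by considering $a=\frac45$, which is essentially the value used in \cite{WZZ}.

\begin{example}
Let $a=\frac45$. From \eqref{z}, with $\Gamma(1.2)=0.91816\ldots$ and $\Gamma(1.4)=0.88726\ldots$, we get $z\approx0.4449$, $R\approx2562$, $P\approx8540$ and $T(a)\approx10309$. By Theorem \ref{main}(a), formula \eqref{conj} holds for $p\le1700$. If $p\ge39000$, then $y=p/P>4.5$ and \eqref{fail} holds, so \eqref{conj} is false. In particular, for every $\alpha\ge32000$ the formula fails at $p=\frac54(2+\alpha)$, and the bound $1000$ in Corollary \ref{cor}(a) cannot be replaced by $32000$.
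\end{example}

\end{document}
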